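\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eqdistr}{\stackrel{d}{=}}

\begin{document}

\title{The typical spherical Voronoi cell via half-space probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko and Th\"ale showed that the $f$-vector of the typical Voronoi cell of $n+1$ uniform random points on $\Sp^d$ is distributed as the reversed $f$-vector of a beta' polytope. A short proof of this theorem is given. One elementary equivalence is used twice, first to match the faces and then to identify the distribution. The argument also leads to a direct derivation of the expected $f$-vector.
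\end{abstract}

\maketitle

\section{Introduction}

A finite subset of a metric space divides that space into \emph{Voronoi cells}: the cell of a point consists of all locations to which no other point of the set is closer. Random point sets give rise in this way to one of the basic models of stochastic geometry, see \cite[Chapter 10]{SW}. For uniform random points on the sphere $\Sp^d$, the case $d=2$ goes back to Miles \cite{Miles}, and the dual Delaunay mosaic was studied in all dimensions by Edelsbrunner and Nikitenko \cite{EN}. Kabluchko and Th\"ale \cite{KT} discovered that the face numbers of the typical cell are those of a random beta' polytope, read in reverse order.

In this note we give a simpler proof of their theorem. The proof in \cite[Section 4]{KT}, the only earlier one known to us, passes from the cell to a cone, to the polar cone, and then to a cross-section of the latter. The law of the points spanning this section is found in polar coordinates. The slice integration formula gives the density of a height, this is transformed into the density of the tangent of a half-angle, a symmetry under inversion is applied, and the result is converted back to a density on $\R^d$. We keep the coupling of \cite{KT}, but replace these steps by the single equivalence \eqref{eq:key}. It says that a location $z$ is at least as close to the north pole as to a point $X$ exactly when the stereographic image of $X$ lies in a half-space determined by $z$. For fixed points and varying $z$, this matches the faces. For fixed $z$ and a random point, it gives the probability of every half-space, and hence the distribution. No polar cone and no density on the sphere is needed. The whole proof consists of Proposition~\ref{prop:pole} and Section~\ref{sec:proof}. Section~\ref{sec:explicit} is an application: we derive the expected $f$-vector without the theory of beta' polytopes \cite{K1,KTZ} from which it is obtained in \cite{KT}.

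Several ingredients are well known. Stereographic projection has linked Voronoi diagrams to convex hulls since the work of Brown \cite{Brown}. That it maps the uniform distribution to a multivariate $t$-distribution is known in directional statistics, see Kato and McCullagh \cite{KM}, and the Gaussian representation of the $t$-distribution is classical. A hyperbolic counterpart of the theorem appears in \cite{GKT}. Section~\ref{sec:explicit} follows the random projection method of Affentranger and Schneider \cite{AS} and Baryshnikov and Vitale \cite{BV}, which Kabluchko and Schange \cite{KS} applied to Gaussian points with deterministic scales. What we add is the double use of \eqref{eq:key} and, in Section~\ref{sec:explicit}, the averaging over random scales.

\section{The typical cell and its face numbers}

\subsection{The typical cell}
Fix $d\geq1$. We write points of $\R^{d+1}$ as pairs $(t,u)$ with $t\in\R$ and $u\in\R^d$. Let $e=(1,0)$ be the north pole of the unit sphere $\Sp^d$, and let $\rho(x,z)=\arccos\langle x,z\rangle$ be the geodesic distance. For independent uniform points $X_1,\ldots,X_{n+1}$ on $\Sp^d$, the Voronoi cell of $X_i$ is
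$$
C_i:=\{z\in\Sp^d:\rho(X_i,z)\leq\rho(X_j,z)\text{ for all }j\}.
$$
Let $N$ be uniform on $\{1,\ldots,n+1\}$ and independent of the points. Choose orthogonal maps $O_v$ with $O_vv=e$, depending measurably on $v\in\Sp^d$. As in \cite{KT}, the \emph{typical cell} is $\sV_{n+1,d}:=O_{X_N}C_N$. It has the following standard description.

\begin{proposition}\label{prop:pole}
The typical cell $\sV_{n+1,d}$ has the same distribution as
$$
V:=\{z\in\Sp^d:\rho(e,z)\leq\rho(X_i,z)\text{ for }i=1,\ldots,n\}.
$$
\end{proposition}
\begin{proof}
The set $O_{X_N}C_N$ is the cell of $e$ with respect to the $n$ points $O_{X_N}X_j$, $j\neq N$. Given $N$ and $X_N$, these points are independent and uniform.
\end{proof}

\subsection{The connection with beta' polytopes}
For a polytope or polyhedral cone $Q$, let $f_k(Q)$ be the number of its $k$-dimensional faces. For a polyhedral cone $C\subset\R^{d+1}$ we put $f_k(C\cap\Sp^d):=f_{k+1}(C)$, as in \cite{KT}. The \emph{beta' polytope} $\tilde P_{n,d}^\beta$, where $\beta>d/2$, is the convex hull of $n$ independent points in $\R^d$ with density proportional to $(1+\|y\|^2)^{-\beta}$. We can now state the main result of \cite{KT}, which is Theorem 2.3 there. Its proof is given in Section~\ref{sec:proof}.

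\begin{theorem}\label{thm:main}
For all $n\geq d+1$,
$$
\big(f_k(\sV_{n+1,d})\big)_{k=0}^{d-1}\eqdistr\big(f_{d-k-1}(\tilde P_{n,d}^d)\big)_{k=0}^{d-1}.
$$
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $X_i=(h_i,W_i)$ and put $Y_i:=W_i/(1-h_i)\in\R^d$, which is defined almost surely. For $z=(t,u)\in\Sp^d$ we have $\langle e,z\rangle=t$ and $\langle X_i,z\rangle=h_it+\langle W_i,u\rangle$. Therefore
\begin{equation}\label{eq:key}
\rho(e,z)\leq\rho(X_i,z)
\iff \langle X_i,z\rangle\leq t
\iff \langle Y_i,u\rangle\leq t.
\end{equation}
Let $P:=\conv(Y_1,\ldots,Y_n)$. We show that $f_k(V)=f_{d-k-1}(P)$ and that $P\eqdistr\tilde P_{n,d}^d$. By Proposition~\ref{prop:pole}, this proves the theorem.

\subsection{The faces}
By \eqref{eq:key}, we have $V=C\cap\Sp^d$, where
$$
C:=\{(t,u):\langle Y_i,u\rangle\leq t\text{ for all }i\}
$$
is the cone of all linear inequalities that are valid on $P$. Call $I\subset\{1,\ldots,n\}$ \emph{tight} if $I=\{i:\langle Y_i,u\rangle=t\}$ for some $(t,u)\in C$. Let $r(I)$ be the rank of the vectors $(-1,Y_i)$, $i\in I$.

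Tight sets label the faces of $C$: the points of $C$ with a given equality set $I$ form the relative interior of a face, of dimension $d+1-r(I)$. They also label the faces of $P$, since a face is by definition the part of $P$ on which a valid inequality is an equality. This face is $\conv(Y_i:i\in I)$. It contains no other $Y_j$ and has dimension $r(I)-1$. Hence, for $0\leq k\leq d-1$,
$$
f_k(V)=f_{k+1}(C)=\big|\{I\text{ tight}:r(I)=d-k\}\big|=f_{d-k-1}(P).
$$

\subsection{The distribution}\label{subsec:law}
Let $G,G'$ be independent standard Gaussian vectors in $\R^d$. Let $g$ be the first coordinate of $G$ and put $s:=\|G'\|$. Then $(g,G')/\sqrt{g^2+s^2}$ is uniform on $\Sp^d$. Every closed half-space of $\R^d$ has the form $\{y:\langle y,u\rangle\leq t\}$ with $z=(t,u)\in\Sp^d$ and $u\neq0$, and
\begin{align*}
\PP[\langle Y_1,u\rangle\leq t]
&=\PP[\langle X_1,z\rangle\leq t]
=\PP\Big[\frac{g}{\sqrt{g^2+s^2}}\leq t\Big]\\
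&=\PP\Big[\frac gs\leq\frac{t}{\|u\|}\Big]
=\PP[\langle G/s,u\rangle\leq t].
\end{align*}
Here we used, in this order, \eqref{eq:key}, the rotation invariance of $X_1$, the increasing map $x\mapsto x/\sqrt{1-x^2}$, and the rotation invariance of $G$. A distribution is determined by its values on half-spaces (the Cram\'er--Wold theorem), so
\begin{equation}\label{eq:gauss}
Y_1\eqdistr G/s.
\end{equation}
Since $s$ has density proportional to $r^{d-1}\ee^{-r^2/2}$, the density of $G/s$ at $y$ is proportional to
$$
\int_0^\infty r^d\ee^{-r^2\|y\|^2/2}\cdot r^{d-1}\ee^{-r^2/2}\,\dint r
=\mathrm{const}\cdot(1+\|y\|^2)^{-d}.
$$
As $Y_1,\ldots,Y_n$ are independent and identically distributed, $P\eqdistr\tilde P_{n,d}^d$. \hfill$\Box$

\begin{remark}
Enlarging a tight set enlarges the face of $P$ and shrinks the face of $C$. The two face lattices are therefore dual to each other in every realization, whether or not the points are in general position.
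\end{remark}

\section{An explicit formula for the expected \texorpdfstring{$f$}{f}-vector}\label{sec:explicit}

\subsection{The formula}
The representation \eqref{eq:gauss} also gives a direct route to formula (3.1) of \cite{KT}. For $p>0$ and $z\in\mathbb C$ put
$$
c_p:=\frac{\Gamma(\frac{p+1}{2})}{\sqrt\pi\,\Gamma(\frac p2)},
\qquad
F(z):=\int_{-\pi/2}^z(\cos x)^{d-1}\,\dint x.
$$

\begin{theorem}\label{thm:explicit}
For $d\geq2$, $n\geq d+1$ and $\ell\in\{1,\ldots,d\}$,
$$
\E f_{d-\ell}(\sV_{n+1,d})=\frac{c_d^{\,n-\ell}}{\pi}
\sum_{\substack{\ell\leq m\leq d\\ d-m\text{ even}}}
\binom nm\binom m\ell(dm-1)\,I_mJ_m,
$$
where
$$
I_m:=\int_{-\pi/2}^{\pi/2}(\cos x)^{dm-1}F(x)^{n-m}\,\dint x,
\qquad
J_m:=\int_{-\infty}^{\infty}\frac{F(\ii y)^{m-\ell}}{(\cosh y)^{dm-1}}\,\dint y.
$$
\end{theorem}

\begin{remark}
A second expression for the same expectation is given in \cite[(3.2)]{KT}. It is the case $\beta=d$ of an alternative formula in \cite[Theorem 3.1]{K2}, which is derived there from the first by algebraic manipulations.
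\end{remark}

\subsection{Preliminaries}
The solid angle $\alpha(K)$ of a polyhedral cone $K$ is the probability that a standard Gaussian vector in the linear hull of $K$ falls into $K$. We use the conic Crofton formula, see \cite[Section 6.5]{SW} or \cite[Section 5]{AL}. If $K\subset\R^n$ is a polyhedral cone which is not a linear subspace, $K^\circ$ is its polar cone, and $L$ is a uniform random $d$-dimensional subspace, then
\begin{equation}\label{eq:crofton}
\PP[K\cap L\neq\{0\}]=2\sum_{H}\alpha(H)\,\alpha(K^\circ\cap H^\perp).
\end{equation}
The sum runs over all faces $H$ of $K$ with $\dim H\in\{n-d+1,n-d+3,\ldots\}$.

Write $\chi_p$ for the law of the length of a standard Gaussian vector in $\R^p$. If $g$ is standard normal and $s\sim\chi_p$ is independent of $g$, then polar coordinates in the $(s,g)$-plane show that
\begin{equation}\label{eq:arctan}
\arctan(g/s)\text{ has density }c_p(\cos x)^{p-1}\text{ on }(-\pi/2,\pi/2).
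\end{equation}

\subsection{Proof of Theorem \ref{thm:explicit}}
By Section~\ref{sec:proof}, we have to compute $\E f_{\ell-1}(P)$, and we may take $Y_i=G_i/s_i$ with standard Gaussian $G_i\in\R^d$ and $s_i\sim\chi_d$, all independent. Write $\mathbf s=(s_1,\ldots,s_n)$. Below, $g,g_1,\ldots,g_n$ are further independent standard normal variables.

\medskip\noindent\emph{Step 1: Reduction to angles.}
Let $A=\{1,\ldots,\ell\}$, and for $A\subset M\subset\{1,\ldots,n\}$ put
$$
K_M:=\{v\in\R^n:v_i/s_i=\max\nolimits_j v_j/s_j\text{ for all }i\in M\}.
$$
Almost surely the points $Y_i$ are in general position. Then $Y_1,\ldots,Y_\ell$ span a face of $P$ exactly when they all maximize some $\langle\,\cdot\,,u\rangle$ with $u\neq0$. This means that $K_A$ meets the subspace $L=\{(\langle G_i,u\rangle)_{i=1}^n:u\in\R^d\}$ non-trivially. The subspace $L$ is uniform and independent of $\mathbf s$, and $K_A$ is not a subspace because $\ell<n$.

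The faces of $K_A$ are the cones $K_M$, of dimension $n-|M|+1$, and
$$
T_M:=K_A^\circ\cap K_M^\perp
=\Big\{w\in\R^M:\sum_{i\in M}s_iw_i=0,\ w_j\geq0\text{ for }j\in M\setminus A\Big\}.
$$
Applying \eqref{eq:crofton} conditionally on $\mathbf s$ and using exchangeability, we obtain
\begin{equation}\label{eq:angles}
\E f_{\ell-1}(P)=2\sum_{\substack{\ell\leq m\leq d\\ d-m\text{ even}}}
\binom nm\binom m\ell\,\E[\alpha(K_M)\alpha(T_M)],
\end{equation}
where from now on $M=\{1,\ldots,m\}$. Put $\mathbf s_M=(s_1,\ldots,s_m)$ and $S=\|\mathbf s_M\|\sim\chi_{dm}$. The length and the direction of a standard Gaussian vector in $\R^{dm}$ are independent. Hence $S$ is independent of $\mathbf s_M/S$, and so of $T_M$.

\medskip\noindent\emph{Step 2: The angle of $K_M$.}
The vector $(g\,\mathbf s_M/S,g_{m+1},\ldots,g_n)$ is standard Gaussian in the linear hull of $K_M$. Thus
$$
\alpha(K_M)=\PP[g_j/s_j\leq g/S\text{ for all }j>m\mid\mathbf s].
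$$
This depends only on $S,s_{m+1},\ldots,s_n$, so it is independent of $\alpha(T_M)$. By \eqref{eq:arctan},
\begin{equation}\label{eq:ext}
\E\alpha(K_M)=c_{dm}\,c_d^{\,n-m}I_m.
\end{equation}

\medskip\noindent\emph{Step 3: The angle of $T_M$.}
Let $Z=s_1g_1+\ldots+s_mg_m$ and $B=\{g_j\geq0\text{ for }\ell<j\leq m\}$. Given $\mathbf s$, the projection of $(g_1,\ldots,g_m)$ onto $\mathbf s_M^\perp$ is independent of $Z$, and its coordinates with $j>\ell$ are non-degenerate. Hence the measure $\PP[B,\,Z\in\cdot\mid\mathbf s]$ has a continuous density, whose value at $0$ is $\alpha(T_M)/(\sqrt{2\pi}\,S)$. Its Fourier transform at $\tau$ is bounded in modulus by $\ee^{-\tau^2s_1^2/2}$, whose mean $(1+\tau^2)^{-d/2}$ is integrable. Fourier inversion and Fubini's theorem give
\begin{equation}\label{eq:fourier}
\E\alpha(T_M)\,\E S^{-1}=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty
\big(\E\ee^{\ii\tau sg}\big)^{\ell}\big(\E[\ee^{\ii\tau sg};g\geq0]\big)^{m-\ell}\,\dint\tau,
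\end{equation}
where $s\sim\chi_d$ is independent of $g$.

For real $|x|<\pi/2$ we have $s^2+g^2-2sg\sin x=(s\cos x)^2+(g-s\sin x)^2$. Taking $s\cos x$ and $g-s\sin x$ as new variables and using \eqref{eq:arctan}, we find
$$
\E\ee^{sg\sin x}=(\cos x)^{-d},
\qquad
\E[\ee^{sg\sin x};g\geq0]=c_dF(x)(\cos x)^{-d}.
$$
Since $|sg|\leq(s^2+g^2)/2$, both sides of these identities are holomorphic on the connected open set $\{|\operatorname{Re}x|<\pi/2,\ |\operatorname{Re}\sin x|<1\}$. They therefore hold for $x=\ii y$, $y\in\R$. After the substitution $\tau=\sinh y$, the right-hand side of \eqref{eq:fourier} becomes $c_d^{\,m-\ell}J_m/\sqrt{2\pi}$. Finally,
$$
\E S^{-1}=\frac{\Gamma(\frac{dm-1}{2})}{\sqrt2\,\Gamma(\frac{dm}2)}=\frac{\sqrt{2\pi}\,c_{dm}}{dm-1},
\qquad\text{so that}\qquad
\E\alpha(T_M)=\frac{(dm-1)\,c_d^{\,m-\ell}J_m}{2\pi\,c_{dm}}.
$$
Multiplying by \eqref{eq:ext} and inserting the result into \eqref{eq:angles} completes the proof. \hfill$\Box$

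\end{document}
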